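\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\title[Integral ISS of unbounded bilinear systems]{A short proof of integral input-to-state stability for unbounded bilinear control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosfeld, Jacob and Schwenninger showed that a bilinear system with unbounded control operators inherits integral input-to-state stability from its two linear parts. We derive their theorem from the definitions by means of one weighted estimate, which yields the global solution and its stability bound in the same fixed point argument.
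\end{abstract}

\maketitle

\section{Introduction}

This note is about \emph{input-to-state stability (ISS)} of evolution equations in which an input multiplies the state. ISS, due to Sontag \cite{Son89}, asks for a bound on the state by a decaying function of the initial value plus a function of the supremum norm of the input; see \cite{MP20} for the infinite-dimensional theory. The equation $\dot x=-x+ux$ with $u\equiv2$ shows that multiplicative inputs easily destroy this property. The appropriate substitute is \emph{integral ISS} \cite{Son98}, that is, a bound
\[
\|x(t)\|\le\beta(\|x_0\|,t)+\theta\left(\int_0^t\mu(\|u(s)\|)\ds\right)
\]
with comparison functions $\beta$, $\theta$ and $\mu$.

For bilinear systems, exponential stability of the uncontrolled equation implies integral ISS in finite dimensions \cite{Son98} and, by a result of Mironchenko and Ito \cite{MI16}, in Banach spaces if the control operators are bounded. Hosfeld, Jacob and Schwenninger \cite{HJS} considered systems
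\[
\dot x(t)=Ax(t)+B_1F(x(t),u_1(t))+B_2u_2(t),
\]
denoted by $\Sigma(A,[B_1,B_2],F)$, in which $B_1$ and $B_2$ may be unbounded, as happens in boundary control. Writing $\Sigma(A,[0,B])$ for the linear system $\dot x=Ax+Bv$, their main theorem \cite[Thm.~2.9]{HJS} is the following.

\begin{mainresult}[Theorem \ref{thm:main}]
Integral ISS of both $\Sigma(A,[0,B_1])$ and $\Sigma(A,[0,B_2])$ implies that $\Sigma(A,[B_1,B_2],F)$ is integral ISS and (integral ISS, ISS). The condition on $\Sigma(A,[0,B_2])$ is also necessary for integral ISS.
\end{mainresult}

The argument in \cite{HJS} has four parts. The hypothesis is translated into admissibility with respect to Orlicz spaces by \cite[Thm.~3.1]{JNPS}. Local solutions and a blow-up criterion are established. Blow-up is excluded by Orlicz duality and Gronwall's inequality, applied after a rescaling of the semigroup. Finally, the Orlicz norms are translated back into integral gains, using lemmas from \cite{NS18}. We know of no other proof. The recent well-posedness results in \cite{DGHRT} follow the same scheme for $L^p$-inputs. Arora, Preu{\ss}ler and Schwenninger \cite{APS} have shown that ISS and integral ISS coincide for linear systems, so that the hypothesis can be phrased in terms of ISS, but for the passage to bilinear systems they invoke \cite{HJS}.

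The proof given here needs none of these four parts. We show that an integral ISS estimate for a linear system makes its input-to-state map small with respect to certain weights (Lemma \ref{lem:weight}). Consequently, on a time interval of any length, the fixed point map of the bilinear system is a contraction on the set of functions which satisfy the desired bound. Beyond elementary properties of semigroups, the only result we use is Banach's fixed point theorem.

Several ingredients are borrowed. Exponentially weighted norms in fixed point arguments go back to Bielecki \cite{Bie56}. The rescaling of inputs in \eqref{eq:scaled} is the idea behind the Luxemburg norm and its use in \cite{JNPS}, and \eqref{eq:split} is the composition property of input maps from \cite{Wei89}. Our bound \eqref{eq:main} has the form found in \cite[Sec.~4.2]{MI16} for bounded operators, and we separate its factors by the same elementary inequality as \cite{HJS}. What this note adds is Lemma \ref{lem:weight} and the resulting proof.

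\section{Integral ISS for bilinear systems}

\subsection{System class and definitions}

We work in the setting of \cite{HJS}. Let $X$, $\overline X$, $U_1$, $U_2$ be Banach spaces and consider
\begin{equation}\label{eq:sys}\tag{$\Sigma(A,[B_1,B_2],F)$}
\begin{aligned}
\dot x(t)&=Ax(t)+B_1F(x(t),u_1(t))+B_2u_2(t),\\
x(0)&=x_0,
\end{aligned}
\end{equation}
under the following assumptions.
\begin{itemize}
\item $A$ is the generator of a $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$. Its extension to the extrapolation space $X_{-1}\supset X$ is denoted by $(T_{-1}(t))_{t\ge0}$, see \cite{EN00}.
\item $B_1\in L(\overline X,X_{-1})$ and $B_2\in L(U_2,X_{-1})$.
\item $F:X\times U_1\to\overline X$ is such that $F(f(\cdot),g(\cdot))$ is (strongly) measurable whenever $f$ and $g$ are.
\item There is $m>0$, and for every bounded set $X_{\mathrm b}\subset X$ there is $L>0$, such that for all $u\in U_1$
\begin{align}
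\|F(x,u)\|&\le m\|u\|\,\|x\|, && x\in X,\label{eq:growth}\\
\|F(x,u)-F(\tilde x,u)\|&\le L\|u\|\,\|x-\tilde x\|, && x,\tilde x\in X_{\mathrm b}.\label{eq:lip}
\end{align}
\end{itemize}
For a Banach space $U$, an operator $B\in L(U,X_{-1})$ and a locally integrable $U$-valued function $v$ we put
\[
(\calI_Bv)(t)=\int_0^tT_{-1}(t-s)Bv(s)\ds\in X_{-1}.
\]
A \emph{mild solution on $[0,t_1]$} is a function $x\in C([0,t_1];X)$ with $x=\Gamma x$, where
\begin{equation}\label{eq:Gamma}
\Gamma x=T(\cdot)x_0+\calI_{B_1}F(x(\cdot),u_1(\cdot))+\calI_{B_2}u_2 .
\end{equation}
A \emph{global mild solution} is a function on $[0,\infty)$ whose restriction to each $[0,t_1]$ is a mild solution.

As usual, $\calK$ consists of the continuous, strictly increasing functions $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0)=0$, and $\calK_\infty$ of the unbounded ones among them. We write $\beta\in\mathcal{KL}$ if $\beta(\cdot,t)\in\calK$ for $t\ge0$ and if $\beta(s,\cdot)$ is continuous and decreases strictly to $0$ for $s>0$.

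\begin{definition}\label{def:iISS}
System \ref{eq:sys} is \emph{integral ISS} if it has a unique global mild solution $x$ for all $x_0\in X$ and $u_i\in L^\infty(0,\infty;U_i)$, $i=1,2$, and if there are $\beta\in\mathcal{KL}$, $\theta_i\in\calK_\infty$ and $\mu_i\in\calK$ such that all these solutions satisfy
\[
\|x(t)\|\le\beta(\|x_0\|,t)+\sum_{i=1}^2\theta_i\left(\int_0^t\mu_i(\|u_i(s)\|)\ds\right),\qquad t\ge0.
\]
It is \emph{(integral ISS, ISS)} if the same holds with $\theta_2(\|u_2\|_{L^\infty(0,t;U_2)})$ in place of the summand $i=2$. For a linear system $\Sigma(A,[0,B])$ there is only one input and one pair $(\theta,\mu)$, which we call its \emph{gains}.
\end{definition}

Let $\Sigma(A,[0,B])$ be integral ISS with gains $(\theta,\mu)$. We read off two facts from the definition. First, the zero input gives $\|T(t)\|\le\beta(1,t)$, which is less than $1$ for large $t$. By the semigroup law there are $M\ge1$ and $\omega>0$, fixed from now on, with
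\begin{equation}\label{eq:exp}
\|T(t)\|\le M\e^{-2\omega t},\qquad t\ge0.
\end{equation}
Second, take $x_0=0$ and $v\in L^\infty(0,t_1;U)$, extended by zero. Then $\calI_Bv$ is the mild solution, so $\calI_Bv\in C([0,t_1];X)$. The integral ISS estimate for the input $c^{-1}\chi_{(r,t)}v$ reads
\begin{equation}\label{eq:scaled}
\left\|\int_r^tT_{-1}(t-s)Bv(s)\ds\right\|\le c\,\theta\left(\int_r^t\mu\left(\frac{\|v(s)\|}{c}\right)\ds\right)
\end{equation}
for all $c>0$ and $0\le r\le t\le t_1$.

\subsection{Main results}

We begin with the weighted estimate. Its point is that the constant $\kappa(\lambda)$ does not depend on $t_1$, $a$ or $w$, and tends to $0$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:weight}
Let $\Sigma(A,[0,B])$ be integral ISS with gains $(\theta,\mu)$. Let $t_1,\lambda>0$, let $a\in L^\infty(0,t_1)$ be non-negative and put $E(t)=\int_0^t\mu(a(s))\ds$. Suppose that $w:[0,t_1]\to(0,\infty)$ is continuous and that $t\mapsto\e^{\omega t-\lambda E(t)}w(t)$ is non-decreasing. Then every measurable $v:[0,t_1]\to U$ with $\|v(s)\|\le a(s)w(s)$ a.e.\ satisfies
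\[
\|(\calI_Bv)(t)\|\le\kappa(\lambda)\,w(t),\quad t\in[0,t_1],\qquad\text{where }\ \kappa(\lambda)=4M\,\theta\left(\frac{\ln(2M)}{\lambda}\right).
\]
\end{lemma}

\begin{proof}
Since $z=\calI_Bv$ is continuous, $\|z(\cdot)\|/w$ attains its maximum $N$ at some $t\in[0,t_1]$. The assumption on $w$ gives
\begin{equation}\label{eq:w}
w(s)\le\e^{\omega(t-s)-\lambda(E(t)-E(s))}\,w(t),\qquad s\in[0,t].
\end{equation}
Let $r$ be the smallest number in $[0,t]$ such that
\begin{equation}\label{eq:r}
\omega(t-r)+\lambda(E(t)-E(r))\le\ln(2M),
\end{equation}
and write
\begin{equation}\label{eq:split}
z(t)=T(t-r)z(r)+\int_r^tT_{-1}(t-s)Bv(s)\ds .
\end{equation}
If $r=0$, the first term vanishes. If $r>0$, equality holds in \eqref{eq:r} by continuity, and \eqref{eq:exp} and \eqref{eq:w} yield
\begin{align*}
\|T(t-r)z(r)\|&\le M\e^{-2\omega(t-r)}Nw(r)\\
&\le M\e^{-\omega(t-r)-\lambda(E(t)-E(r))}Nw(t)=\tfrac12Nw(t).
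\end{align*}
For the second term put $c=2Mw(t)$. By \eqref{eq:w} and \eqref{eq:r} we have $w\le c$ on $[r,t]$, so $\|v(s)\|/c\le a(s)$ for a.e.\ $s\in[r,t]$. By \eqref{eq:scaled} and \eqref{eq:r}, the norm of the second term is therefore at most
\[
c\,\theta\bigl(E(t)-E(r)\bigr)\le\tfrac12\kappa(\lambda)w(t).
\]
Since $\|z(t)\|=Nw(t)$, we obtain $N\le\frac12N+\frac12\kappa(\lambda)$, that is, $N\le\kappa(\lambda)$.
\end{proof}

In particular we may take $a\equiv1$, $\lambda=\omega/\mu(1)$ and for $w$ any constant larger than $\|v\|_{L^\infty(0,t_1;U)}$. Since $t_1$ is arbitrary, this gives
\begin{equation}\label{eq:ISS}
\|(\calI_Bv)(t)\|\le C_B\|v\|_{L^\infty(0,t;U)},\quad t>0,\qquad\text{where }\ C_B=\kappa\bigl(\omega/\mu(1)\bigr).
\end{equation}
This recovers the known fact \cite{JNPS} that integral ISS implies ISS for linear systems.

\begin{theorem}\label{thm:main}
For $i=1,2$ let $\Sigma(A,[0,B_i])$ be integral ISS with gains $(\theta_i,\mu_i)$. Then \ref{eq:sys} is integral ISS and (integral ISS, ISS). More precisely, there is $\lambda>0$ such that for all $x_0\in X$ and $u_i\in L^\infty(0,\infty;U_i)$ there is a unique global mild solution $x$, and
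\begin{equation}\label{eq:main}
\|x(t)\|\le2\e^{\lambda E_1(t)}\left(M\e^{-\omega t}\|x_0\|+d(t)\right),\qquad t\ge0,
\end{equation}
where
\[
E_i(t)=\int_0^t\mu_i(\|u_i(s)\|)\ds,\qquad
d(t)=\min\bigl\{\theta_2(E_2(t)),\,C_{B_2}\|u_2\|_{L^\infty(0,t;U_2)}\bigr\}.
\]
Conversely, whenever \ref{eq:sys} is integral ISS, so is $\Sigma(A,[0,B_2])$.
\end{theorem}

\begin{proof}
For the converse take $u_1=0$ and note that $F(x,0)=0$ by \eqref{eq:growth}.

In the rest of the proof, Lemma \ref{lem:weight} is used with $B=B_1$ and $a=\|u_1(\cdot)\|$, so that $E=E_1$. Choose $\lambda>0$ with $2m\kappa(\lambda)\le1$; this choice does not depend on the initial value or the inputs. Now fix $x_0$, $u_1$, $u_2$ and $t_1>0$. For continuous $x$ the function $F(x(\cdot),u_1(\cdot))$ belongs to $L^\infty(0,t_1;\overline X)$, so the map $\Gamma$ from \eqref{eq:Gamma} sends $C([0,t_1];X)$ into itself.

\smallskip\noindent
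\textbf{STEP I.} \emph{An invariant set.} Let $D>d(t_1)$ and define
\begin{align*}
w(t)&=\e^{\lambda E_1(t)}\left(M\e^{-\omega t}\|x_0\|+D\right),\\
S&=\{x\in C([0,t_1];X)\mid\|x(t)\|\le2w(t)\text{ for all }t\in[0,t_1]\}.
\end{align*}
The set $S$ is non-empty, closed and bounded. By \eqref{eq:exp}, \eqref{eq:scaled} and \eqref{eq:ISS} we have $\|T(t)x_0+(\calI_{B_2}u_2)(t)\|\le w(t)$ on $[0,t_1]$. If $x\in S$, then \eqref{eq:growth} gives $\|F(x(s),u_1(s))\|\le a(s)\cdot2mw(s)$. Since $\e^{\omega t-\lambda E_1(t)}w(t)=M\|x_0\|+D\e^{\omega t}$ is increasing, the lemma applies with the weight $2mw$, and
\[
\|(\Gamma x)(t)\|\le w(t)+2m\kappa(\lambda)w(t)\le2w(t).
\]
Hence $\Gamma(S)\subset S$.

\smallskip\noindent
\textbf{STEP II.} \emph{The fixed point.} Let $S'\subset C([0,t_1];X)$ be any bounded set, and let $L$ be the constant in \eqref{eq:lip} for the set of all values of functions in $S'$. Choose $\lambda'>0$ with $L\kappa(\lambda')\le\frac12$. The norm
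\[
\|x\|_*=\max_{t\in[0,t_1]}\e^{-\lambda'E_1(t)}\|x(t)\|
\]
is equivalent to the supremum norm. For distinct $x,\tilde x\in S'$,
\[
\|F(x(s),u_1(s))-F(\tilde x(s),u_1(s))\|\le a(s)\cdot L\|x-\tilde x\|_*\,\e^{\lambda'E_1(s)} .
\]
The lemma, with parameter $\lambda'$ and weight $L\|x-\tilde x\|_*\,\e^{\lambda'E_1}$, gives
\[
\|\Gamma x-\Gamma\tilde x\|_*\le\tfrac12\|x-\tilde x\|_* .
\]
Taking $S'=S$, we obtain a mild solution $x\in S$ from Banach's fixed point theorem. Taking for $S'$ a pair of mild solutions, we see that there is no other one in $C([0,t_1];X)$. In particular, $x$ does not depend on $D$, and the solutions for different $t_1$ fit together to a unique global mild solution. Letting $D\searrow d(t_1)$ in $\|x(t_1)\|\le2w(t_1)$ proves \eqref{eq:main}.

\smallskip\noindent
\textbf{STEP III.} \emph{The comparison functions.} Let $\gamma(p)=2p+p^2$. For $p\ge0$ and $q\ge1$ we have $2qp=2p+2p(q-1)\le\gamma(p)+(q-1)^2$. Applying this to both summands in \eqref{eq:main} gives
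\[
\|x(t)\|\le\gamma\left(M\e^{-\omega t}\|x_0\|\right)+2\left(\e^{\lambda E_1(t)}-1\right)^2+\gamma(d(t)).
\]
The first term is a $\mathcal{KL}$-function of $(\|x_0\|,t)$, and the second is a $\calK_\infty$-function of $E_1(t)$. The third is bounded both by $(\gamma\circ\theta_2)(E_2(t))$ and by $\gamma(C_{B_2}\|u_2\|_{L^\infty(0,t;U_2)})$. These are the two estimates required in Definition \ref{def:iISS}.
\end{proof}

The theorem is now proved, and the remainder of the note consists of complements.

\begin{remark}\label{rem:unbounded}
Existence, uniqueness and \eqref{eq:main} remain valid for all locally integrable inputs for which $E_1(t)$ and $E_2(t)$ are finite for every $t$. Indeed, apart from this finiteness, boundedness of the inputs served only to provide the continuity of $\calI_Bv$ and \eqref{eq:scaled}, for functions $v$ dominated by a multiple of $\|u_i(\cdot)\|$. So let $v\in L^1(0,t_1;U)$ satisfy $\int_0^{t_1}\mu(\|v(s)\|/c_0)\ds<\infty$ for some $c_0>0$, and put $v_n=\chi_{\{\|v\|\le n\}}v$. For $k>n$, \eqref{eq:scaled} gives
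\[
\max_{t\in[0,t_1]}\|(\calI_Bv_k-\calI_Bv_n)(t)\|\le c_0\,\theta\left(\int_{\{\|v\|>n\}}\mu\left(\frac{\|v(s)\|}{c_0}\right)\ds\right),
\]
which tends to $0$ as $n\to\infty$. Thus $\calI_Bv_n$ converges in $C([0,t_1];X)$, and the limit is $\calI_Bv$ because $v_n\to v$ in $L^1$. By \eqref{eq:split}, inequality \eqref{eq:scaled} passes to the limit whenever its right-hand side is finite.
\end{remark}

Up to the value of $\lambda$, the factor $\e^{\lambda E_1(t)}$ in \eqref{eq:main} cannot be improved in general, not even on a fixed time interval.

\begin{example}\label{ex:sharp}
On $X=\overline X=\ell^2(\mathbb N)$ with unit vectors $e_n$, $n\ge1$, consider $Ae_n=-n^2e_n$, $B_1e_n=ne_n$, $B_2=0$ and $F(x,u)=ux$ with scalar $u$. Then $\|T(t)\|=\e^{-t}$, and by the Cauchy--Schwarz inequality the $n$-th coordinate of $\calI_{B_1}v$ satisfies
\[
\left|\int_0^tn\e^{-n^2(t-s)}\langle v(s),e_n\rangle\ds\right|^2\le\frac12\int_0^t|\langle v(s),e_n\rangle|^2\ds .
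\]
Summing over $n$, we see that the coordinate expansion of $\calI_{B_1}v$ converges locally uniformly in $X$, and that $\Sigma(A,[0,B_1])$ is integral ISS with $\mu_1(s)=s^2$ and $\theta_1(s)=\sqrt{s/2}$. For $x_0=e_n$ and $u_1\equiv2n$ the solution of the bilinear system is $x(t)=\e^{n^2t}e_n$, so that
\[
\|x(t)\|=\e^{E_1(t)/4}=\exp\left(\tfrac14\|u_1\|_{L^2(0,t)}^2\right).
\]
\end{example}

\begin{remark}\label{rem:compare}
The proof of \cite[Thm.~2.9]{HJS}, in the arXiv version, displays the gain $4m^2s^2\e^{4ms}$, where $s$ is a constant multiple of an Orlicz norm of $u_1$. For the $L^2$-norm this grows more slowly than our bound, but Example \ref{ex:sharp} with $t=1$ and $n\to\infty$ shows that such a gain cannot hold. The reason is that the dual function chosen there to represent the norm depends on the end point $t$, whereas Gronwall's inequality requires the same kernel at all earlier times. The statement of the theorem does not specify the gains and is not affected.
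\end{remark}

\section{Application to a Fokker--Planck equation}

We record what \eqref{eq:main} gives for the equation treated in \cite[Sec.~3]{HJS},
\[
\partial_t\rho=\nu\Delta\rho+\nabla\cdot(\rho\nabla V)\ \text{ in }\Omega,\qquad(\nu\nabla\rho+\rho\nabla V)\cdot\vec n=0\ \text{ on }\partial\Omega,
\]
where $V=W+\alpha u(t)$ and $\Omega$, $\nu$, $W$, $\alpha$ satisfy the assumptions made there. Let $\rho_0\in L^2(\Omega)$ have integral one and let $\rho_\infty$ be the stationary density for $u=0$. We take the following facts from \cite[Sec.~3]{HJS}, which builds on \cite{BKP}. The difference $\rho-\rho_\infty$ is the state of a system of the form \ref{eq:sys} on the mean-zero functions in $L^2(\Omega)$, with $F(x,u)=ux$ and $u_1=u_2=u$. The semigroup is exponentially stable and both control operators are $L^2$-admissible, so both linear systems are integral ISS with $\mu_i(s)=s^2$ and $\theta_i(s)=K\sqrt s$ for some $K>0$.

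Here $m=1$, and the condition $2m\kappa(\lambda)\le1$ holds for $\lambda=64M^2K^2\ln(2M)$. By Theorem \ref{thm:main} and Remark \ref{rem:unbounded}, every $u\in L^2_{\mathrm{loc}}([0,\infty))$ gives rise to a unique global mild solution, and
\[
\|\rho(t)-\rho_\infty\|_{L^2}\le2\exp\left(\lambda\|u\|_{L^2(0,t)}^2\right)\left(M\e^{-\omega t}\|\rho_0-\rho_\infty\|_{L^2}+K\|u\|_{L^2(0,t)}\right).
\]

\section{Conclusion}

The passage from linear to bilinear integral ISS rests on a single splitting of the input-to-state map. The remote past is damped by the semigroup and the weight, and the recent past contributes little because the integral of $\mu_1(\|u_1(\cdot)\|)$ over it is small. Since the argument never leaves the gains provided by the hypothesis, the bilinear system is integral ISS with the same functions $\mu_1$ and $\mu_2$ as its linear parts, whether or not these are convex.

\begin{thebibliography}{99}

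\bibitem{APS} S.~Arora, P.~Preu{\ss}ler and F.~L.~Schwenninger, \emph{ISS and integral ISS coincide for linear systems with bounded inputs}, preprint, arXiv:2609.40348, 2026.

\bibitem{Bie56} A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{BKP} T.~Breiten, K.~Kunisch and L.~Pfeiffer, \emph{Control strategies for the Fokker--Planck equation}, ESAIM Control Optim. Calc. Var. \textbf{24} (2018), 741--763.

\bibitem{DGHRT} A.~Dahmani, H.~Gernandt, R.~Hosfeld, T.~Reis and T.~Tasci, \emph{Well-posedness and passivity for a class of bilinear control systems}, preprint, arXiv:2608.12112, 2026.

\bibitem{EN00} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{HJS} R.~Hosfeld, B.~Jacob and F.~L.~Schwenninger, \emph{Integral input-to-state stability of unbounded bilinear control systems}, Math. Control Signals Systems \textbf{34} (2022), 273--295; arXiv:1811.08470.

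\bibitem{JNPS} B.~Jacob, R.~Nabiullin, J.~R.~Partington and F.~L.~Schwenninger, \emph{Infinite-dimensional input-to-state stability and Orlicz spaces}, SIAM J. Control Optim. \textbf{56} (2018), 868--889.

\bibitem{MI16} A.~Mironchenko and H.~Ito, \emph{Characterizations of integral input-to-state stability for bilinear systems in infinite dimensions}, Math. Control Relat. Fields \textbf{6} (2016), 447--466; arXiv:1406.2458.

\bibitem{MP20} A.~Mironchenko and C.~Prieur, \emph{Input-to-state stability of infinite-dimensional systems: recent results and open questions}, SIAM Rev. \textbf{62} (2020), 529--614.

\bibitem{NS18} R.~Nabiullin and F.~L.~Schwenninger, \emph{Strong input-to-state stability for infinite-dimensional linear systems}, Math. Control Signals Systems \textbf{30} (2018), Art.~4.

\bibitem{Son89} E.~D.~Sontag, \emph{Smooth stabilization implies coprime factorization}, IEEE Trans. Automat. Control \textbf{34} (1989), 435--443.

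\bibitem{Son98} E.~D.~Sontag, \emph{Comments on integral variants of ISS}, Systems Control Lett. \textbf{34} (1998), 93--100.

\bibitem{Wei89} G.~Weiss, \emph{Admissibility of unbounded control operators}, SIAM J. Control Optim. \textbf{27} (1989), 527--545.

\end{thebibliography}

\end{document}
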